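\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\SSS}{\mathbb S}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}

\title{The Shizuta--Kawashima condition for partially dissipative hyperbolic systems with time- and space-dependent coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study quasilinear symmetrizable hyperbolic systems in $\R^d$ ($d\ge1$) in which the hyperbolic matrices and the source both depend on time and space. We identify the condition that replaces the Shizuta--Kawashima (SK) condition: along every polarized ray, the accumulated damping must exceed the growth of the frequency. Under this condition, and with no assumption on the multiplicities of the characteristics, we prove a nonlinear damping estimate in $H^s$, $s>d/2+1$. Together with an entropy, it yields global strong solutions for small data. The damping may be localized, intermittent, or fading like $1/t$.

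The condition is necessary for the high-frequency estimate to survive small perturbations of the matrices. When the coefficients depend only on time, it says that no continuous eigenvalue keeps an eigenvector in the kernel of the damping. For genuinely nonlinear one-dimensional systems of this kind, it is equivalent to uniform nonlinear stability. This answers a question of Crin-Barat, Shou and Zhu. The differential rank condition that they proposed is shown to be neither necessary nor sufficient for global existence.
\end{abstract}

\section{Introduction}

\subsection{Presentation of the system}

We consider quasilinear symmetric hyperbolic systems
\begin{equation}\label{sys}
A^0(t,x,Z)\partial_tZ+\sum_{k=1}^dA^k(t,x,Z)\partial_kZ+G(t,x,Z)=0,\qquad G(t,x,0)=0,
\end{equation}
for an unknown $Z(t,x)\in\R^n$, with $t\ge0$ and $x\in\R^d$. The dissipation is carried by $G$. It may act on a few components only, vanish on large parts of space-time, and weaken as $t\to\infty$. The question is when it prevents small solutions from forming singularities.

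Balance laws with a convex entropy take the form \eqref{sys} near an equilibrium, including when the medium is heterogeneous or modulated in time. So do the equations for the perturbation of a non-constant smooth solution, such as a relaxation shock profile. A model case is the compressible Euler system with a friction matrix $a(t,x)\ge0$:
\begin{equation}\label{euler}
\partial_t\rho+\dv(\rho u)=0,\qquad
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla\mathsf p(\rho)=-\rho\,a(t,x)u.
\end{equation}

\subsection{Aims of the paper}

For constant coefficients, the basic structural assumption is the (SK) condition: no eigenvector of the hyperbolic symbol lies in the kernel of the damping. Crin-Barat, Shou and Zhu \cite{CSZ} recently treated systems in which a fixed source is multiplied by a scalar $1/b(t)$, so that the classical condition still applies. They asked for a theory with time-dependent hyperbolic matrices, and suggested that the differential rank condition of control theory \cite[Theorem 1.18]{Coron} should then replace (SK).

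We answer this question, allowing dependence on $x$ as well. The right condition is geometric. It is tested on curves in phase space that carry a continuous polarization vector, and it makes sense at eigenvalue crossings of any type. It reduces to (SK) for constant coefficients, and to the geometric control condition for waves with a localized damping.

\subsection{Literature on partially dissipative systems with constant coefficients}

The (SK) condition was introduced in \cite{SK}. Combined with a dissipative entropy, it gives global small solutions by the work of Hanouzet and Natalini \cite{HN}, Yong \cite{Yong}, and Kawashima and Yong \cite{KY}. Decay rates were obtained by Bianchini, Hanouzet and Natalini \cite{BHN}. Beauchard and Zuazua \cite{BZ} related (SK) to the Kalman rank condition, and Crin-Barat and Danchin \cite{CD} developed the theory in critical spaces. These works use the condition at each frequency separately.

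\subsection{Hyperbolic systems with variable coefficients}

\subsubsection{Link with geometric control}
For linear strictly hyperbolic systems on compact manifolds, Rauch and Taylor \cite{RT} showed that high-frequency decay is governed by averages of the damping along bicharacteristics. See \cite{BLR} for waves in domains, and \cite{LLTT} for moving control regions. The competition between amplitude and frequency growth appears in Vishik's work on the linearized Euler equations \cite{Vishik}. For symmetric systems of variable multiplicity, Ivrii \cite{Ivrii} studied the propagation of singularities with scalar weights whose derivative has a sign on the kernel of the symbol. We use that idea.

\subsubsection{Link with nonlinear damping estimates}
Estimates that bound high derivatives by the $L^2$ norm are the main tool in the stability theory of relaxation shocks and roll waves. For large one-dimensional waves we refer to \cite{MZ,RZ}, and to \cite{Barlin} for nonlocalized perturbations. Zumbrun \cite{Zum} singled out such estimates as the obstacle for large multi-dimensional waves, the new difficulty being turning points. Theorem \ref{thm1} below applies to any smooth background with bounded derivatives, and turning points need no separate treatment.

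\subsubsection{Existing results for non-autonomous damping}
Wirth \cite{Wirth} studied linear systems with slowly varying coefficients under a Kalman condition that holds uniformly in time. For \eqref{euler} with $d=1$ and $a=K/(1+t)$, Pan \cite{Pan1,Pan2} proved global existence for $K>2$ and blow-up for $K\le2$. Hou and Yin \cite{HY} treated compactly supported data in higher dimensions. Sugiyama \cite{Sug1,Sug2} allowed space-dependent perturbations of the friction in one dimension. We know of no earlier criterion for general quasilinear systems in which the pointwise (SK) condition may fail at every time.

\subsection{Outline of the paper}
Section \ref{sec:main} introduces the condition and states the results. In Section \ref{sec:rays} we turn it into a weight function on phase space. Section \ref{sec:linear} contains the linear estimate. Section \ref{sec:global} proves the damping estimate and global existence, and Section \ref{sec:nec} proves the converse statements. The Euler system is treated in Section \ref{sec:euler}. Standard tools are listed in the appendix.

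\section{Main results}\label{sec:main}

\subsection{Reformulation of the system and non-autonomous (SK) condition}

We fix a Lipschitz function $b$ on $[0,\infty)$ with $\inf b>0$. It is the scale on which the coefficients vary, and $1/b$ is the largest size of the damping. The case $b\equiv1$ is that of coefficients with bounded derivatives. Throughout, we assume:

\medskip
\noindent\textbf{(H)} The matrices $A^0,\dots,A^d$ are real symmetric, and $A^0$ is uniformly positive. For $Z$ in a fixed ball around $0$ and all multi-indices,
\[
|\partial_{t,x}^\alpha\partial_Z^\beta A^k|+b(t)\,|\partial_{t,x}^\alpha\partial_Z^\beta G|\le C_{\alpha\beta}\,b(t)^{-|\alpha|}.
\]

The change of unknown $Z\mapsto A^0(t,x,0)^{1/2}Z$ preserves (H), so we assume $A^0(t,x,0)=I$. Set $\bar A^k=A^k(t,x,0)$, $\bar G=D_ZG(t,x,0)$, and
\[
P=\partial_t+\sum_{k=1}^d\bar A^k\partial_k+\bar G,\qquad
A(t,x,\xi)=\sum_{k=1}^d\xi_k\bar A^k,\qquad
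B=\frac12\Big(\bar G+\bar G^{\top}-\sum_{k=1}^d\partial_k\bar A^k\Big).
\]
Solutions of $PZ=0$ satisfy $\frac{d}{dt}\|Z\|_{L^2}^2=-2\int\la BZ,Z\ra\,dx$. No sign is imposed on $B$ unless stated. We write
\[
\mu(t_0,t_1)=\int_{t_0}^{t_1}\frac{dt}{b(t)},\qquad s_c=\frac d2+1,\qquad \sigma=\frac s{s_c}.
\]

\begin{defi}[Polarized rays]
Let $\delta\ge0$. A \emph{$\delta$-ray} is a smooth curve $(x,\xi,v):[t_0,t_1]\to\R^d\times(\R^d\setminus\{0\})\times\SSS^{n-1}$ such that
\begin{equation}\label{ray}
\big|\dot x-\nabla_\xi\la Av,v\ra\big|\le\delta,\qquad
\dot\xi=-\nabla_x\la Av,v\ra,\qquad
\big|Av-\la Av,v\ra v\big|\le\delta|\xi|.
\end{equation}
Here $A=A(t,x,\xi)$, and the gradients are taken with $v$ fixed. Its \emph{action} is
\[
\cA_s=\int_{t_0}^{t_1}\la B(t,x)v,v\ra\,dt-s\log\frac{|\xi(t_1)|}{|\xi(t_0)|}.
\]
\end{defi}

Thus $v$ is an approximate eigenvector. No bound is imposed on $\dot v$, so $v$ may turn quickly inside a cluster of eigenvalues. Its continuity prevents it from jumping across a spectral gap.

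\begin{defi}[Non-autonomous (SK) condition]
System \eqref{sys} satisfies (SK)$_s$, with rate $\theta>0$, if there are $\delta,C_*>0$ such that every $\delta$-ray on every interval $[t_0,t_1]$ satisfies
\begin{equation}\label{SK}
\cA_s\ge\sigma\log\frac{b(t_1)}{b(t_0)}+\theta\,\mu(t_0,t_1)-C_*.
\end{equation}
\end{defi}

\begin{rem}\label{rem:window}
The quantity $\cA_s-\sigma\log(b(t_1)/b(t_0))$ is the integral of a function bounded by $C/b$. Hence (SK)$_s$ holds as soon as, for some $\delta,N>0$, this quantity has a positive lower bound over the $\delta$-rays with $\mu(t_0,t_1)=N$. For the same reason, the set of $s$ for which (SK)$_s$ holds is open.
\end{rem}

We call the eigenvalues \emph{separated} if the distinct eigenvalues of $A(t,x,\omega)$, $|\omega|=1$, have constant multiplicities and their mutual distances have a positive lower bound. In this case it suffices to test \eqref{SK} on $0$-rays, which follow the usual bicharacteristics (Lemma \ref{lem:sep}).

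For global existence we use the following entropy condition.

\medskip
\noindent\textbf{(E)} There are $C^1$ functions $\eta,q^1,\dots,q^d$ of $(t,x,Z)$, with $C^{-1}|Z|^2\le\eta\le C|Z|^2$ and $|q^k|\le C|Z|^2$, such that $\partial_t[\eta]+\sum_k\partial_k[q^k]\le0$ along all $C^1$ solutions with values near $0$.

\subsection{Main results}

The first result is the damping estimate. It requires neither an entropy nor any hypothesis on multiplicities.

\begin{thm}\label{thm1}
Let $s>s_c$, assume {\rm(SK)$_s$} with rate $\theta$, and let $0<\theta'<\theta$. There are $\e,C>0$ such that every solution $Z\in C([t_0,t_1];H^s)$ of \eqref{sys} with
\begin{equation}\label{small}
\|Z(t)\|_{L^\infty}+b(t)\|\nabla Z(t)\|_{L^\infty}\le\e\qquad(t_0\le t\le t_1)
\end{equation}
satisfies, for $t_0\le t\le t_1$,
\begin{equation}\label{damp}
b(t)^\sigma\|Z(t)\|_{\dot H^s}\le Ce^{-\theta'\mu(t_0,t)}b(t_0)^\sigma\|Z(t_0)\|_{\dot H^s}
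+C\sup_{t_0\le t'\le t}e^{-\theta'\mu(t',t)}b(t')^{\sigma-s}\|Z(t')\|_{L^2}.
\end{equation}
\end{thm}

Global existence follows. Set $\mathcal E(t)=\|Z(t)\|_{L^2}+b(t)^\sigma\|Z(t)\|_{\dot H^s}$.

\begin{thm}\label{thm2}
Let $s>s_c$ and assume {\rm(SK)$_s$}.
\begin{itemize}
\item[(i)] Assume {\rm(E)}. There are $\e_0,C>0$ such that, for all $t_0\ge0$ and all data with $\mathcal E(t_0)\le\e_0$, system \eqref{sys} has a unique solution $Z\in C([t_0,\infty);H^s)$, and
\[
\mathcal E(t)+b(t)\|\nabla Z(t)\|_{L^\infty}\le C\,\mathcal E(t_0)\qquad(t\ge t_0).
\]
\item[(ii)] Instead of {\rm(E)}, assume that $b\equiv1$ and that $PZ=0$ is uniformly exponentially stable in $L^2$. Then small $H^s$ data give global solutions, which decay exponentially in $H^s$.
\end{itemize}
\end{thm}

By Remark \ref{rem:window} and persistence of regularity, (SK)$_{s_c}$ and (E) give global solutions for small $H^s$ data, for every $s>s_c$.

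We next show that the condition is sharp. Let $E=(E^1,\dots,E^d)$ be real symmetric matrices depending on $t\in[t_0,t_1]$ only, and put $P_E=P+\sum_kE^k(t)\partial_k$. Let $N_s(E;t_0,t_1)$ be the infimum of the numbers $K$ such that, for some $C$,
\[
\|Z(t_1)\|_{H^s}\le K\|Z(t_0)\|_{H^s}+C\|Z(t_0)\|_{L^2}\qquad\text{whenever }P_EZ=0.
\]
A class of perturbations is \emph{uniformly damped} if there are $\theta,C>0$ such that, for all intervals and all $E$ in the class,
\begin{equation}\label{UD}
N_s(E;t_0,t_1)\le C\big(b(t_0)/b(t_1)\big)^\sigma e^{-\theta\mu(t_0,t_1)}.
\end{equation}
Let $\mathcal P_\e$ be the class of smooth $E$ with $\sup|E|\le\e$. Let $\mathcal P_\e'$ be the class of piecewise smooth $E$ for which $\sup|E|$ plus the sum of the sizes of the jumps is at most $\e$.

\begin{thm}\label{thm3}
Let $s>s_c$.
\begin{itemize}
\item[(i)] If {\rm(SK)$_s$} holds, then $\mathcal P_\e$ is uniformly damped for some $\e>0$.
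\item[(ii)] If $\mathcal P'_\e$ is uniformly damped for some $\e>0$, then {\rm(SK)$_s$} holds.
\item[(iii)] Suppose that the coefficients of $P$ do not depend on $x$, or that the eigenvalues are separated. Then {\rm(SK)$_s$} holds if and only if $\mathcal P_\e$ is uniformly damped for some $\e>0$. If the eigenvalues are separated and simple, it holds if and only if \eqref{UD} holds for $E=0$.
\end{itemize}
\end{thm}

In particular, for uniformly strictly hyperbolic systems, linear high-frequency damping implies the nonlinear damping estimate at the same regularity.

We now turn to time-dependent matrices. When the coefficients do not depend on $x$, the frequency $\xi$ is constant along rays. If also $b\equiv1$, the condition does not depend on $s$. A \emph{limit system} is a locally uniform limit $(A^\infty,B^\infty)$ on $\R$ of translates $(A,B)(t_j+\cdot)$ with $t_j\to\infty$. For periodic coefficients, the limit systems are the translates of $(A,B)$.

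\begin{thm}\label{thm4}
Assume that $b\equiv1$, that the coefficients of \eqref{sys} do not depend on $x$, and that $B\ge0$.
\begin{itemize}
\item[(i)] Condition {\rm(SK)$_s$} fails if and only if there are a limit system, a direction $\omega\in\SSS^{d-1}$ and a continuous function $\lambda:\R\to\R$ such that
\begin{equation}\label{hautus}
\ker\big(A^\infty(t,\omega)-\lambda(t)I\big)\cap\ker B^\infty(t)\ne\{0\}\qquad\text{for all }t\in\R.
\end{equation}
\item[(ii)] Let $d=1$ and $\frac32<s<2$, and assume {\rm(E)}. Suppose that the eigenvalues are separated and simple, and that all fields are genuinely nonlinear at $Z=0$, uniformly in $t$. Then {\rm(SK)$_s$} is necessary and sufficient for uniform stability in $H^s$, that is, for the conclusion of Theorem \ref{thm2}(i).
\end{itemize}
\end{thm}

So the classical condition may fail at every time, provided that the failure cannot be followed along a continuous eigenvalue. The \emph{differential rank condition} at $(t,\xi)$ asks instead that the ranges of the matrices $B_0=B$, $B_{j+1}=\dot B_j+iA(t,\xi)B_j$ span $\mathbb C^n$.

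\begin{prop}\label{prop:rank}
Among time-periodic $2\times2$ balance laws with $d=1$ that satisfy {\rm(E)}, there are:
\begin{itemize}
\item[(i)] one that satisfies the differential rank condition at every $(t,\xi)$, and has $C_c^\infty$ data, arbitrarily small in $H^2$, whose solutions blow up in finite time;
\item[(ii)] one that satisfies it at no $(t,\xi)$, and for which all data small in $H^2$ give global solutions.
\end{itemize}
\end{prop}

\begin{rem}
Suppose that the $\bar A^k$ are constant and $B=\bar B/b(t)$ with $\bar B\ge0$. Let $\gamma$ be the minimum of $\la\bar Bv,v\ra$ over the unit eigenvectors of all $A(\omega)$. By compactness, $\la\bar Bv,v\ra\ge\gamma-o(1)$ along $\delta$-rays as $\delta\to0$. For $b\equiv1$, our condition is therefore the classical one, $\gamma>0$. In general, (SK)$_{s_c}$ holds if $\gamma>\max\{0,\limsup b'\}$. This includes the under-damped regime of \cite{CSZ}, for coefficients satisfying (H) and data in $H^s$.
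\end{rem}

\begin{rem}
We do not treat the endpoint Besov regularity, the over-damped case $b\to0$, or the decay rates of the low frequencies, which are studied in \cite{CSZ}. We also do not claim that (SK)$_s$ is necessary for global existence in every system. Dispersion or a null structure may prevent blow-up without it; see \cite{HY}.
\end{rem}

\subsection{Strategy of proof}

\subsubsection{An optimal control problem}
At an eigenvalue crossing there is no Hamiltonian flow along which to average the damping. We treat the polarization $v$ as a control, and replace the eigenvector constraint by a penalty. The value function of this problem is Lipschitz and satisfies a Hamilton--Jacobi inequality. After mollification, a standard device for subsolutions, it provides a smooth \emph{scalar} weight $w(t,x,\tau,\xi)$.

\subsubsection{A space-time multiplier}
The dependence on the time frequency $\tau$ lets this scalar weight distinguish the characteristic modes. No eigenprojection and no compensating matrix are needed. The penalty produces an error that the equation itself controls. Since the weight is scalar, its commutator with the quasilinear terms has order zero, and is small by the Coifman--Meyer theorem. The weight can thus be chosen independently of the solution.

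\subsubsection{Realization of rays}
For the converse, we perturb the matrices by $O(\delta)$ so that a given $\delta$-ray becomes a bicharacteristic of a simple eigenvalue. We then send a wave packet along it.

\section{Polarized rays and weight functions}\label{sec:rays}

\subsection{Reduction to a bounded time interval}\label{sec:scale}

Let $\mu(t_0,t_1)=N$. On $[t_0,t_1]$ we have $|\log(b(t)/b(t_0))|\le N\|b'\|_{L^\infty}$. The change of variables
\begin{equation}\label{scale}
(t,x)=\big(t_0+b(t_0)\tilde t,\ b(t_0)\tilde x\big)
\end{equation}
gives a system on an interval $[0,T]$ that satisfies (H) with $b\equiv1$. Its bounds, and upper bounds for $T$ and $1/T$, depend on $N$ but not on $t_0$. The $\delta$-rays and their actions are preserved.

\begin{lem}\label{lem:sep}
If the eigenvalues are separated and \eqref{SK} holds for all $0$-rays, then {\rm(SK)$_s$} holds.
\end{lem}

\begin{proof}
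Fix $N$ with $\theta N-C_*\ge2$. Take a $\delta$-ray with $\mu(t_0,t_1)=N$, rescale by \eqref{scale}, and normalize $|\xi|=1$ at the initial time. By \eqref{ray}, $\la Av,v\ra$ is within $\delta|\xi|$ of an eigenvalue $\lambda_j$. For small $\delta$, the index $j$ is constant by continuity, and $|v-\Pi_jv|\le C\delta$, where $\Pi_j$ is the eigenprojection.

Differentiating $A\Pi_j=\lambda_j\Pi_j$ gives $\Pi_j(\partial A)\Pi_j=(\partial\lambda_j)\Pi_j$. So $(x,\xi)$ solves Hamilton's equations for $\lambda_j$ up to $O(\delta)$. By Gronwall's lemma it stays within $C_N\delta$ of the bicharacteristic with the same initial point. Projecting $v$ onto the eigenspace along that bicharacteristic and normalizing, we get a $0$-ray whose action differs by at most $C_N\delta$. For $C_N\delta\le1$, Remark \ref{rem:window} applies.
\end{proof}

From here to the end of Section \ref{sec:window}, we work on $[0,T]$ with $b\equiv1$. We fix $\delta>0$ and $m\in\R$, and assume that
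\begin{equation}\label{m}
\cA_s\ge m\quad\text{for all $\delta$-rays on }[0,T].
\end{equation}
Constants depend only on $d,n,s,\delta$, on the bounds in (H), and on upper bounds for $T$, $1/T$ and $|m|$.

\subsection{The control problem}

Write $y=(t,x)$, $\zeta=(\tau,\xi)$ and $p(y,\zeta)=\tau I+A(t,x,\xi)$. Let $c_*\ge1$ bound $|A(t,x,\omega)|$ for $|\omega|=1$. Choose $\psi(\zeta)$ smooth and homogeneous of degree $0$, equal to $1$ for $|\tau|\le2c_*|\xi|$ and to $0$ for $|\tau|\ge3c_*|\xi|$. Set
\[
B_s(y,\zeta)=B(y)+s\,\psi(\zeta)\,|\xi|^{-2}\,\xi\cdot\nabla_xA(t,x,\xi).
\]
For a scalar function $w$, let $H_pw=\nabla_\zeta p\cdot\nabla_yw-\nabla_yp\cdot\nabla_\zeta w$. This is a real symmetric matrix. For a measurable control $v:[0,T]\to\SSS^{n-1}$, consider
\begin{equation}\label{control}
\dot x=\nabla_\xi\la Av,v\ra,\qquad\dot\xi=-\nabla_x\la Av,v\ra,\qquad\dot\tau=-\partial_t\la Av,v\ra.
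\end{equation}
The derivative of $w$ along a trajectory is $\la(H_pw)v,v\ra$. The equations for $\zeta$ are linear, and $\dot x$ does not depend on $\zeta$. Hence $|\zeta(t)|$ and $|\zeta(0)|$ are comparable on $[0,T]$. On a trajectory along which $\psi=1$, we have
\begin{equation}\label{Bs}
\int_0^T\la B_sv,v\ra\,dt=\int_0^T\la Bv,v\ra\,dt-s\log\frac{|\xi(T)|}{|\xi(0)|}.
\end{equation}

\begin{lem}\label{lem:straight}
There is $\nu>0$ such that every trajectory of \eqref{control} with $\int_0^T|pv|\,|\zeta|^{-1}dt\le\nu$ satisfies $\int_0^T\la B_sv,v\ra\,dt\ge m-1$.
\end{lem}

\begin{proof}
Normalize $|\zeta(0)|=1$, and write $p(t)$ for the value of $p$ along the trajectory. The function $\min_{|e|=1}|p(t)e|$ is Lipschitz and has integral at most $C\nu$. It is therefore at most $C\sqrt\nu$ on $[0,T]$. For small $\nu$, this forces $|\tau|\le\frac32c_*|\xi|$, so $|\xi|$ is comparable to $1$.

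Choose a step function $v_1$ with unit values and steps shorter than $\sqrt\nu$, such that $\|v_1-v\|_{L^1}\le\nu$. Then $\int|pv_1|\,dt\le C\nu$. Consider the steps on which $|pv_1|>\sqrt\nu$ throughout. Their total length is at most $C\sqrt\nu$. On each of them, replace $v_1$ by a unit vector that minimizes $|p(t)e|$ at one point of the step. Now $|pv_1|\le C\sqrt\nu$ everywhere.

Change signs so that consecutive values of $v_1$ have a nonnegative scalar product. Their convex combinations then have length at least $1/\sqrt2$. Convolve with a very narrow nonnegative mollifier and normalize. We obtain a smooth unit vector $v_2$ with
\[
\sup_t|p(t)v_2(t)|\le C\sqrt\nu,\qquad\|v_2v_2^\top-vv^\top\|_{L^1}\le C\sqrt\nu.
\]
Solve \eqref{control} with the control $v_2$ and the same initial point. By Gronwall's lemma, the two trajectories stay within $C\sqrt\nu$ of each other. Along the new one, $\psi=1$ and
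\[
|Av_2-\la Av_2,v_2\ra v_2|\le|(\tau+A)v_2|\le C\sqrt\nu.
\]
For small $\nu$ it is thus a $\delta$-ray. By \eqref{Bs}, its action differs from $\int\la B_sv,v\ra\,dt$ by at most $C\sqrt\nu\le1$. We conclude by \eqref{m}.
\end{proof}

\subsection{Construction of the weight}

\begin{lem}\label{lem:weight}
There is $\kappa_0>0$ such that the following holds for all $0<\kappa\le\kappa_0$ and $\e_1>0$. There is a smooth function $w(y,\zeta)$, defined for $\kappa\le t\le T-\kappa$ and $\zeta\ne0$ and homogeneous of degree $0$ in $\zeta$, such that
\begin{gather}
w\le10e^{-2m}\ \text{ for }t\le3\kappa,\qquad w\ge\tfrac12\ \text{ for }t\ge T-3\kappa,\label{wends}\\
2wB_s-H_pw\ge-\e_1I-C_1|\zeta|^{-2}p^2.\label{wineq}
\end{gather}
The constant $C_1$, and the bounds on the derivatives of $w$ for $|\zeta|=1$, may also depend on $\kappa$ and $\e_1$.
\end{lem}

\begin{proof}
Let $L=(|m|+T\sup|B_s|)/\nu$, with $\nu$ from Lemma \ref{lem:straight}. Define
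\[
\ell(y,\zeta,v)=\la B_sv,v\ra+L\frac{|pv|}{|\zeta|},\qquad
\phi(t,x,\zeta)=\inf_v\int_t^T\ell\,dt'.
\]
The infimum is over the trajectories of \eqref{control} that start from $(x,\zeta)$ at time $t$. The function $\phi$ is bounded and homogeneous of degree $0$ in $\zeta$, and it vanishes at $t=T$. For each control, the cost is Lipschitz in $(t,x,\zeta)$ on $\frac12\le|\zeta|\le2$, with a uniform constant, by Gronwall's lemma. So $\phi$ is Lipschitz there too.

We have $\phi\ge m-1$ at $t=0$. Indeed, a trajectory either satisfies the hypothesis of Lemma \ref{lem:straight}, or has cost at least $L\nu-T\sup|B_s|=|m|$.

Use a constant control $v$ on $[t,t+h]$, followed by an arbitrary one. This gives
\[
\phi(t,x,\zeta)\le\int_t^{t+h}\ell\,dt'+\phi\big(t+h,x(t+h),\zeta(t+h)\big).
\]
Hence $\la(H_p\phi)v,v\ra\ge-\ell$ for all unit $v$, at every point where $\phi$ is differentiable. The Lipschitz function $w_0=e^{-2\phi}$ therefore satisfies
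\begin{equation}\label{w0}
\la(H_pw_0)v,v\ra\le2\ell\,w_0\ \text{ a.e.},\qquad w_0|_{t=0}\le e^{2-2m},\qquad w_0|_{t=T}=1.
\end{equation}
With a nonnegative mollifier $\varrho$ and a small $h>0$, set
\[
w(y,\zeta)=\int w_0\big(y-hy',\zeta-h|\zeta|\zeta'\big)\,\varrho(y',\zeta')\,dy'd\zeta'.
\]
This function is smooth and homogeneous of degree $0$. For $|\zeta|=1$, its gradient is the same average of $\nabla w_0$, up to $O(h)$. The coefficients of $H_p$ and the function $\ell$ are Lipschitz, so $\la(H_pw)v,v\ra\le2\ell w+Ch$.

Choose $h$ with $Ch\le\e_1/2$, and use $2Lw|pv|/|\zeta|\le\e_1/2+C_1|pv|^2/|\zeta|^2$. This gives \eqref{wineq}. Since $e^2<10$ and $w_0$ is Lipschitz in $t$, \eqref{wends} follows from \eqref{w0} when $\kappa_0$ and $h$ are small.
\end{proof}

\section{Analysis of the linear system}\label{sec:linear}

Extend the coefficients of $P$ to $t\in\R$, keeping bounds of the same type. In this section, $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\R^{1+d})$, and $\|\cdot\|_{-1}$ is the norm of $H^{-1}(\R^{1+d})$. Homogeneous symbols are cut off near $\zeta=0$.

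Let $R$ be the pseudodifferential operator in $x$, depending on $t$, with symbol $s\la\xi\ra^{-2}\xi\cdot\nabla_xA(t,x,\xi)$. By the symbolic calculus,
\begin{equation}\label{conj}
\la D_x\ra^sP=(P+R)\la D_x\ra^s+(\text{an operator of order }s-1\text{ in }x).
\end{equation}

Fix $\kappa\le\kappa_0$. Let $\chi\in C_c^\infty((\kappa,T-\kappa))$ increase from $0$ to $1$ on $[\kappa,3\kappa]$, equal $1$ on $[3\kappa,T-3\kappa]$, and then decrease to $0$. Let $\tilde\chi\in C_c^\infty((0,T);[0,1])$ equal $1$ near $[\kappa,T-\kappa]$. Put
\[
g(t)=\tfrac12(\chi')_--10e^{-2m}(\chi')_+.
\]
We write $\partial_0=\partial_t$ and $a\cdot\partial=\sum_{k=0}^da^k\partial_k$.

\begin{lem}\label{lem:comm}
For each $\e_1>0$ there are a constant $C_1$ and a self-adjoint $Q\in\Op S^0$, with $\tilde\chi'Q\in\Op S^{-1}$, such that the following holds. Let $a^0,\dots,a^d$ be real symmetric matrices with $\|a^k\|_{W^{1,\infty}(\R^{1+d})}\le\e$. If $z$ and $F=(P+R+a\cdot\partial)z$ belong to $L^2(\R^{1+d})$, then
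\begin{equation}\label{comm}
\int g(t)\|z(t)\|_{L^2}^2dt\le2\Rea(F,Qz)+(\e_1+C_1\e)\|z\|^2+C_1\big(\|Pz\|_{-1}+\|z\|_{-1}\big)\|z\|.
\end{equation}
\end{lem}

\begin{proof}
By Friedrichs' lemma (T3), we may assume $z\in H^1$. Let $q=\chi w$, with $w$ from Lemma \ref{lem:weight}, and let $Q=\frac12(\Op(q)+\Op(q)^*)$. This operator is scalar, and $\tilde\chi'q=0$. Write $\mathcal R=\|Pz\|_{-1}+\|z\|_{-1}$, so that $\mathcal R\le C\|z\|$.

\medskip
\noindent\textbf{Step 1: The unperturbed operator.}
The operator $R$ is bounded on $L^2$, but it is not pseudodifferential in $(t,x)$. We write
\[
R=R\psi(D)+R(1-\psi(D)).
\]
The first term belongs to $\Op S^0$ and has principal symbol $B_s-B$. Since $p$ is elliptic on the support of $1-\psi$, we have $\|(1-\psi(D))z\|\le C\mathcal R$.

As $Q$ is scalar, $QP+P^*Q$ has order $0$ and principal symbol $2qB-H_pq$. Consequently,
\begin{equation}\label{step1}
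\Rea\big(\Op(2qB_s-H_pq)z,z\big)\le2\Rea\big((P+R)z,Qz\big)+C_1\mathcal R\|z\|.
\end{equation}
By \eqref{wends} and \eqref{wineq},
\[
2qB_s-H_pq=\chi(2wB_s-H_pw)-\chi'wI\ge(g-\e_1)I-C_1|\zeta|^{-2}p^2.
\]
This inequality between real symmetric matrices also holds on $\mathbb C^n$. Moreover, $\Op(|\zeta|^{-2}p^2)=P^*\la D\ra^{-2}P$ modulo $\Op S^{-1}$. The sharp G\aa rding inequality (T1) and \eqref{step1} then give
\begin{equation}\label{step1b}
\int g\|z(t)\|^2_{L^2}dt\le2\Rea\big((P+R)z,Qz\big)+\e_1\|z\|^2+C_1\mathcal R\|z\|.
\end{equation}

\noindent\textbf{Step 2: The Lipschitz perturbation.}
Since $a^k$ is symmetric,
\[
2\Rea(a^k\partial_kz,Qz)=\big([Q,a^k\partial_k]z,z\big)-\big((\partial_ka^k)Qz,z\big),
\]
and
\[
[Q,a^k\partial_k]=[Q\partial_k,a^k]-Q\,(\partial_ka^k)+a^k[Q,\partial_k].
\]
The operator $Q\partial_k$ is scalar and of order $1$. By the Coifman--Meyer theorem (T2), each term has norm at most $C_1\e$ on $L^2$. Thus $|2\Rea(a\cdot\partial z,Qz)|\le C_1\e\|z\|^2$. With \eqref{step1b}, this proves \eqref{comm}.
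\end{proof}

\section{Proof of Theorem \ref{thm1} and Theorem \ref{thm2}}\label{sec:global}

\subsection{A priori estimate on a bounded time interval}\label{sec:window}

\begin{prop}\label{prop:window}
Let $s>s_c$ and assume \eqref{m}. There are $\e,C>0$ such that every solution $Z\in C([0,T];H^s)$ of \eqref{sys} with $\sup_t\|Z(t)\|_{W^{1,\infty}}\le\e$ satisfies
\begin{equation}\label{window}
\|Z(T)\|_{H^s}\le10e^{-m}\|Z(0)\|_{H^s}+C\|Z(0)\|_{L^2}.
\end{equation}
\end{prop}

It is essential that the factor $10$ depends neither on $T$ nor on the coefficients.

\begin{proof}
\textbf{Step 1: The differentiated equation.}
Put $a^k=A^k(t,x,Z)-A^k(t,x,0)$ for $0\le k\le d$. The equation and the Moser estimates (T4) give
\[
\|\partial_tZ\|_{L^\infty}+\|a^k\|_{W^{1,\infty}_{t,x}}\le C\e,\qquad
\|\partial_tZ\|_{H^{s-1}}+\|a^k\|_{H^s}\le C\|Z\|_{H^s}.
\]
We have $(P+a\cdot\partial)Z=\bar GZ-G(t,x,Z)$, and the right-hand side has $H^s$ norm at most $C\e\|Z\|_{H^s}$. Let $U=\la D_x\ra^sZ$. By \eqref{conj} and the Kato--Ponce estimate (T4),
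\begin{equation}\label{U}
(P+R+a\cdot\partial)U=f,\qquad\|f(t)\|_{L^2}\le C\e\|Z(t)\|_{H^s}+C\|Z(t)\|_{H^{s-1}}.
\end{equation}
The usual energy estimate, with the symmetrizer $I+a^0$, yields
\begin{equation}\label{energy}
\|Z(t)\|^2_{H^r}\le(1+C\e)e^{C|t-t'|}\|Z(t')\|^2_{H^r},\qquad r\in\{0,s\}.
\end{equation}
Fix $\kappa\le\kappa_0$ so small that, for small $\e$, the factor in \eqref{energy} is at most $2$ when $|t-t'|\le3\kappa$. Let $M_r=\sup_{[0,T]}\|Z\|_{H^r}$. Then $M_r\le C\|Z(0)\|_{H^r}$ for $r\in\{0,s\}$.

\medskip
\noindent\textbf{Step 2: Use of the weight.}
Extend the $a^k$ by constants in time, and apply Lemma \ref{lem:comm} to $z=\tilde\chi U$. Here
\[
F=\tilde\chi f+\tilde\chi'(I+a^0)U.
\]
We have $\|z\|\le\sqrt TM_s$ and $\|z\|_{-1}\le CM_{s-1}$. Since $\tilde\chi'Q$ has order $-1$,
\[
|(F,Qz)|\le C_1(\e M_s+M_{s-1})M_s.
\]
Next, $Pz=F-Rz-a\cdot\partial z$. The terms $\tilde\chi'U$ and $Rz$ are bounded by $CM_{s-1}$ in $L^2_tH^{-1}_x$, and $\|a\cdot\partial z\|_{-1}\le C\e\|z\|$. Hence $\|Pz\|_{-1}\le C(\e M_s+M_{s-1})$. Therefore \eqref{comm} gives
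\[
\int g\|U(t)\|^2_{L^2}dt\le(T\e_1+C_1\e)M_s^2+C_1M_sM_{s-1}\le(2T\e_1+C_1\e)M_s^2+C_2M_0^2.
\]
The last step uses interpolation and Young's inequality.

Both $(\chi')_+$ and $(\chi')_-$ have integral $1$. By the choice of $\kappa$, the left-hand side is at least
\[
\tfrac14\|Z(T)\|_{H^s}^2-20e^{-2m}\|Z(0)\|_{H^s}^2.
\]
Choose first $\e_1$, and then $\e$, so that $(2T\e_1+C_1\e)M_s^2\le5e^{-2m}\|Z(0)\|_{H^s}^2$. This proves \eqref{window}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Put $X=b^\sigma\|Z\|_{\dot H^s}$ and $Y=b^{\sigma-s}\|Z\|_{L^2}$. Fix $N$ such that $20e^{C_*-\theta N}\le\frac12e^{-\theta'N}$. Define $\tau_0=t_0$ and $\mu(\tau_j,\tau_{j+1})=N$. Since $b$ grows at most linearly, $\tau_j\to\infty$.

Rescale $[\tau_j,\tau_{j+1}]$ by \eqref{scale}. Hypothesis \eqref{m} holds with
\[
m=\sigma\log\frac{b(\tau_{j+1})}{b(\tau_j)}+\theta N-C_*,
\]
which is bounded uniformly in $j$. By \eqref{small}, the rescaled solution has $W^{1,\infty}$ norm at most $C_N\e$. So Proposition \ref{prop:window} applies, with constants independent of $j$ and $t_0$. We use $\|\cdot\|_{\dot H^s}\le\|\cdot\|_{H^s}\le2\|\cdot\|_{\dot H^s}+C\|\cdot\|_{L^2}$ and return to the original variables:
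\[
\|Z(\tau_{j+1})\|_{\dot H^s}\le20e^{-m}\|Z(\tau_j)\|_{\dot H^s}+Cb(\tau_j)^{-s}\|Z(\tau_j)\|_{L^2}.
\]
It follows that
\[
X(\tau_{j+1})\le\tfrac12e^{-\theta'N}X(\tau_j)+CY(\tau_j).
\]
For $\tau_j\le t\le\min\{\tau_{j+1},t_1\}$, estimate \eqref{energy} gives $X(t)\le C(X(\tau_j)+Y(\tau_j))$. Iterating and summing the geometric series yields \eqref{damp}. \qed

\subsection{Proof of Theorem \ref{thm2}}

Let $Z$ be the maximal solution given by (T5). The Gagliardo--Nirenberg inequalities, with $\sigma s_c=s$ and $\inf b>0$, give
\begin{equation}\label{GN}
\|Z\|_{L^\infty}\le C\mathcal E,\qquad
b\|\nabla Z\|_{L^\infty}\le C\|Z\|_{L^2}^{1-s_c/s}\big(b^\sigma\|Z\|_{\dot H^s}\big)^{s_c/s}\le C\mathcal E.
\end{equation}

(i) As long as \eqref{small} holds, (E) gives $\|Z(t)\|_{L^2}\le C\|Z(t_0)\|_{L^2}$. Since $\sigma\le s$, Theorem \ref{thm1} gives $\mathcal E(t)\le C\mathcal E(t_0)$. For small $\e_0$, \eqref{GN} then improves \eqref{small} by a factor $2$. By continuity, \eqref{small} holds on the whole interval of existence, and (T5) shows that the solution is global.

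(ii) Let $\theta'$ be smaller than $\theta$ and than the linear decay rate. Put
\[
M(t)=\sup_{t_0\le t'\le t}e^{\theta'(t'-t_0)}\|Z(t')\|_{H^s}.
\]
As long as \eqref{small} holds, $\|PZ\|_{L^2}\le C\|Z\|_{H^s}^2$. Duhamel's formula gives $e^{\theta'(t-t_0)}\|Z(t)\|_{L^2}\le C\|Z(t_0)\|_{L^2}+CM(t)^2$. By \eqref{damp}, $M\le C\|Z(t_0)\|_{H^s}+CM^2$. The same continuity argument concludes the proof. \qed

\section{Proof of Theorem \ref{thm3} and Theorem \ref{thm4}}\label{sec:nec}

\subsection{Wave packets along a simple eigenvalue}

The following is the classical Gaussian beam construction \cite{Ralston}. We give it in the form that we need.

\begin{lem}\label{lem:beam}
Let $E$ be piecewise smooth on $[t_0,t_1]$, and let $(x,\xi,v)$ be a $0$-ray of $P_E$. Suppose that its eigenvalue is simple on each closed interval of smoothness of $E$. Then $N_s(E;t_0,t_1)\ge e^{-\cA_s}$.
\end{lem}

\begin{proof}
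We include $E$ in the matrices $\bar A^k$; this does not change $B$. Complex solutions may be used in the definition of $N_s$, by Minkowski's inequality. Consider
\[
Z_h=h^{-d/4}e^{i\xi(t)\cdot(x-x(t))/h}\,V(t,y),\qquad y=\frac{x-x(t)}{\sqrt h}.
\]
By Taylor's formula, the operator acts on $V$ as $h^{-1}L_0+h^{-1/2}L_1+L_2+O(h^{1/2})$, where
\begin{gather*}
L_0=i(A-\xi\cdot\dot x),\qquad
L_1=iy\cdot(\dot\xi+\nabla_xA)+\sum_k(\bar A^k-\dot x_k)\partial_{y_k},\\
L_2=\partial_t+\frac i2\sum_{j,k}y_jy_k\,\partial_j\partial_kA+\sum_{j,k}y_j(\partial_j\bar A^k)\partial_{y_k}+\bar G.
\end{gather*}
The coefficients are evaluated on the ray. The kernel of $L_0$ is spanned by $v$, and $L_0$ is invertible on $v^\perp$. The ray equations give $v^\top L_1v=0$. Take $V=\varphi v+h^{1/2}V_1+hV_2$, with $\varphi(t,y)$ scalar and
\[
V_1=-L_0^{-1}L_1(\varphi v),\qquad V_2=-L_0^{-1}\big(L_2(\varphi v)+L_1V_1\big).
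\]
The second formula requires $v^\top(L_2(\varphi v)+L_1V_1)=0$. This equation has the form $\partial_t\varphi+i\mathcal Q(t)\varphi+c(t)\varphi=0$, where $\mathcal Q(t)$ is the Weyl quantization of a real quadratic form in $(y,D_y)$. It has a nonzero Gaussian solution, which we continue across the jumps of $E$.

On each interval of smoothness, $P_EZ_h$ is $O(h^{1/2})$ in $L^2$ and $O(h^{1/2-s})$ in $H^s$. The jumps of $Z_h$ satisfy the same bounds. By the energy estimates, so does the difference between $Z_h$ and the exact solution with the same data.

Letting $h\to0$ in the $L^2$ energy identity gives
\[
\|\varphi(t_1)\|_{L^2}=e^{-\int\la Bv,v\ra dt}\,\|\varphi(t_0)\|_{L^2}.
\]
Finally, $h^s\|Z_h(t)\|_{H^s}\to|\xi(t)|^s\|\varphi(t)\|_{L^2}$ and $h^s\|Z_h(t_0)\|_{L^2}\to0$. The claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

\textbf{Step 1: Sufficiency.}
Let $E\in\mathcal P_\e$. For small $\e$, a $\frac\delta2$-ray of $P_E$ is a $\delta$-ray of $P$ with the same action. Apply Proposition \ref{prop:window} to the linear system $P_EZ=0$ on $[t_0,t_1]$; the smallness of $Z$ is irrelevant by linearity. We get $N_s\le10e^{-m}$, where $m$ is the right-hand side of \eqref{SK}. This proves (i).

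\medskip
\noindent\textbf{Step 2: Realization of a $\delta$-ray.}
Let $(x,\xi,v)$ be a $\delta$-ray of $P$ on $[t_0,t_1]$. Along it, set
\[
\omega=\frac\xi{|\xi|},\quad A_\omega=A(t,x,\omega),\quad\lambda=\la A_\omega v,v\ra,\quad r=A_\omega v-\lambda v,\quad e=\dot x-\nabla_\xi\la Av,v\ra.
\]
For a scalar function $\beta(t)$ with $|\beta|\le\delta$, define
\begin{equation}\label{Edef}
E^k=e_kI+\omega_k\big(\beta(I-vv^\top)-rv^\top-vr^\top\big).
\end{equation}
Then $|E|\le C\delta$, $\la E^kv,v\ra=e_k$, and
\[
\Big(A_\omega+\sum_k\omega_kE^k\Big)v=(\lambda+e\cdot\omega)v.
\]
So the curve is a $0$-ray of $P_E$. Its eigenvalue is simple exactly when $\beta(t)$ is not an eigenvalue of $M(t)$, the compression of $\lambda I-A_\omega$ to $v^\perp$.

The ordered eigenvalues of $M(t)$ are Lipschitz in $t$, and almost every level set of a Lipschitz function on a compact interval is finite. So we can choose $\beta_0\in(0,\delta/2)$ that is an eigenvalue of $M(t)$ at only finitely many times $t_i^*$. Take $\beta_1>\beta_0$, arbitrarily close to $\beta_0$, that is not an eigenvalue of any $M(t_i^*)$. Let $\beta=\beta_1$ on very short intervals around the $t_i^*$, and $\beta=\beta_0$ elsewhere.

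The eigenvalue is now simple on each closed piece, and the sum of the jumps is as small as we wish. Thus $E\in\mathcal P'_\e$ if $\delta$ is small in terms of $\e$. Lemma \ref{lem:beam} and \eqref{UD} give \eqref{SK}. This proves (ii).

\medskip
\noindent\textbf{Step 3: Separated eigenvalues.}
By Lemma \ref{lem:sep}, we only need to consider $0$-rays, for which $r=0$ and $e=0$. The eigenvalues of $M(t)$ are then either $0$ or bounded away from $0$. A small constant $\beta>0$ avoids them, and $E$ is smooth. If the eigenvalues of $A$ are simple, we may take $\beta=0$, so that $E=0$.

\medskip
\noindent\textbf{Step 4: Coefficients independent of $x$.}
Take $\beta\equiv\beta_0$ in \eqref{Edef}, so that $E$ is smooth. The direction $\omega$ is constant. Put $\tilde A=A_\omega+\sum_k\omega_kE^k$ and $\tilde\lambda=\lambda+e\cdot\omega$. The solution operator of $P_E$ is a Fourier multiplier. At the frequency $\varrho\omega$, its symbol is the propagator of
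\[
\dot z+i\varrho\tilde Az+\bar Gz=0.
\]
This propagator is bounded uniformly in $\varrho$, and $N_s$ is at least the upper limit of its norm as $\varrho\to\infty$.

Let $c(t)=\exp(-\int_{t_0}^t\la Bv,v\ra dt')$ and $f=\frac d{dt}(cv)+c\bar Gv$. Then $f\perp v$. Cutting off near the times $t_i^*$, we write $f=(\tilde A-\tilde\lambda)f_1+f_2$, with $f_1$ smooth and $\|f_2\|_{L^1}$ arbitrarily small. The function
\[
e^{-i\varrho\int\tilde\lambda\,dt}\big(cv+i\varrho^{-1}f_1\big)
\]
solves the equation with an error of $L^1$ norm at most $\|f_2\|_{L^1}+O(\varrho^{-1})$. Hence $N_s\ge c(t_1)=e^{-\cA_s}$. This completes the proof of (iii). \qed

\subsection{Proof of Theorem \ref{thm4}}

\textbf{Step 1: The algebraic form of the condition.}
Suppose that (SK)$_s$ fails. By Remark \ref{rem:window}, for each $j\ge1$ there is a $\frac1j$-ray on an interval $[t_j-j,t_j+j]$ with action at most $\frac1j$. Let $\omega_j$ be its direction and $v_j(t)$ its polarization at time $t_j+t$. Along a subsequence, $\omega_j\to\omega$ and the translates converge to a limit system.

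The function $\lambda_j(t)=\la A(t_j+t,\omega_j)v_j,v_j\ra$ is continuous. On $[t,t+h]$ it stays within $\frac1j+Ch$ of the spectrum of $A(t_j+t,\omega_j)$, which has at most $n$ points. Therefore
\[
|\lambda_j(t+h)-\lambda_j(t)|\le2n\big(\tfrac1j+Ch\big).
\]
A further subsequence converges locally uniformly to a Lipschitz function $\lambda$. Since $B\ge0$, we may also assume that $\la B(t_j+t)v_j,v_j\ra\to0$ for almost every $t$. For such $t$, any limit point of $v_j(t)$ lies in the intersection \eqref{hautus}. The set of times at which that intersection is nontrivial is closed, so it is all of $\R$.

Conversely, assume \eqref{hautus}, and let $T,\delta>0$. Choose unit vectors in the intersection at the nodes of a fine partition of $[0,T]$. Join them as in Lemma \ref{lem:straight}. This gives a smooth unit vector $v$ with $|(A^\infty-\lambda)v|+|B^\infty v|\le\delta/2$. For large $j$, it defines a $\delta$-ray on $[t_j,t_j+T]$ with action at most $\delta T$. Since $\delta$ and $T$ are arbitrary, \eqref{SK} fails. This proves (i).

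\medskip
\noindent\textbf{Step 2: Choice of data in one dimension.}
In (ii), sufficiency is Theorem \ref{thm2}. Assume now that uniform stability holds and (SK)$_s$ fails.

Let $\lambda_k,l_k,r_k$ be the eigenvalues and dual bases of left and right eigenvectors of $(A^0)^{-1}A^1(t,Z)$. We take the $r_k(t,0)$ orthonormal, and oriented so that $\nabla_Z\lambda_k\cdot r_k\ge c_0>0$ at $Z=0$. Put $\gamma_k=\la Br_k,r_k\ra(t,0)\ge0$. By Lemma \ref{lem:sep}, for each $T\ge1$ there are $j$ and $t_0$ with $\int_{t_0}^{t_0+T}\gamma_j\,dt\le1$.

Fix $\varphi\in C_c^\infty(\R)$ with $\varphi(0)=0$ and $\varphi'(0)=-1$. Since $s<2$, we can fix $\beta$ with $2<\beta<1/(s-\frac32)$. Let
\[
Z(t_0,x)=\alpha h\,\varphi(x/h)\,r_j(t_0,0),\qquad\alpha=\frac{13}{c_0T},\qquad h=T^{-\beta}.
\]
Then $\|Z(t_0)\|_{H^s}\le C\alpha h^{3/2-s}\to0$ as $T\to\infty$. So the solution is global and smooth. Uniform stability, (E) and interpolation give, for $t\ge t_0$,
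\begin{equation}\label{1dbounds}
\|Z\|_{L^\infty}\le C\alpha h,\qquad\|Z_x\|_{L^\infty}\le C\alpha,\qquad\|Z_x\|_{L^2}\le C\alpha h^{1/2}.
\end{equation}

\noindent\textbf{Step 3: A Riccati equation.}
As in John \cite{John}, the components $y_k=l_k\cdot Z_x$ satisfy
\[
(\partial_t+\lambda_k\partial_x)y_k=\sum_{l,l'}c_{kll'}\,y_ly_{l'}+\sum_ld_{kl}\,y_l.
\]
The coefficients are bounded smooth functions of $(t,Z)$, with $c_{jjj}=-\nabla_Z\lambda_j\cdot r_j$ and $d_{jj}(t,0)=-\gamma_j$. In particular, $\partial_t(y_k^2)+\partial_x(\lambda_ky_k^2)=O(|Z_x|^2)$.

Let $\Gamma$ be the $j$-characteristic from $(t_0,0)$. Integrate the last identity over the region to the right of $\Gamma$, during a unit of time. For $k\ne j$ the curve is transversal, so the integral of $y_k^2$ along it is at most $C\alpha^2h$. Hence, along $\Gamma$,
\[
\int_{t_0}^{t_0+T}|y_k|\,dt\le CT\alpha h^{1/2}=o(\alpha)\qquad(k\ne j).
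\]
Together with \eqref{1dbounds}, this shows that along $\Gamma$
\[
\dot y_j=-c\,y_j^2-\gamma_jy_j+f,\qquad c\ge\frac{c_0}2,\qquad\int_{t_0}^{t_0+T}|f|\,dt=o(\alpha).
\]
The function $Y=-y_j\exp(\int_{t_0}^t\gamma_j)$ starts at $\alpha$. For large $T$ it satisfies
\[
Y(t)\ge\frac\alpha2+\frac{c_0}6\int_{t_0}^tY^2\,dt'.
\]
It therefore becomes infinite no later than $t_0+12/(c_0\alpha)<t_0+T$. This contradicts \eqref{1dbounds}. \qed

\subsection{Proof of Proposition \ref{prop:rank}}

(i) Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $Z=e^{-tJ}W$, where $W=(W_1,W_2)$ solves
\[
\partial_tW_1+(1+W_1)\partial_xW_1=W_2,\qquad\partial_tW_2-\partial_xW_2=-W_1-W_2.
\]
Then $Z$ solves a periodic balance law with the entropy $|Z|^2/2$, and
\[
\bar A^1=e^{-tJ}\operatorname{diag}(1,-1)\,e^{tJ},\qquad\bar G=B=e^{-tJ}\operatorname{diag}(0,1)\,e^{tJ}.
\]
The range of $B$ is spanned by $e^{-tJ}e_2$, and $(\dot B+i\xi\bar A^1B)e^{-tJ}e_2=-e^{-tJ}(e_1+i\xi e_2)$. So the rank condition holds at every $(t,\xi)$.

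Take $W(0)=(h^{5/3}\varphi(x/h),0)$, with $\varphi$ as above. Its $H^2$ norm is $O(h^{1/6})$. Put $y=\partial_xW_1$ and $Y=y-W_2/(2+W_1)$. Along the first characteristic family,
\[
\dot Y=-y^2+\frac{W_1+W_2}{2+W_1}+\frac{W_2^2}{(2+W_1)^2}.
\]
Thus, as long as $|W_1|,|W_2|\le\nu\le\frac18$,
\begin{equation}\label{ric}
\dot Y\le-\tfrac12Y^2+4\nu.
\end{equation}
For small $h$, this gives $Y\le1$ and $\partial_xW_1\le2$. The one-sided bound and the entropy imply
\[
\|W_1\|_{L^\infty}^3\le6\|W_1\|_{L^2}^2\le6\|W(0)\|_{L^2}^2\le Ch^{13/3}.
\]
The second equation gives $\|W_2(t)\|_{L^\infty}\le\sup_{t'\le t}\|W_1(t')\|_{L^\infty}$. By continuity, \eqref{ric} holds with $\nu=Ch^{13/9}$ for as long as the solution is smooth. On the characteristic from the origin, $Y(0)=-h^{2/3}$, and $h^{4/3}\gg\nu$. So $\dot Y\le-Y^2/4$ there, and $Y\to-\infty$ in finite time.

(ii) Take $\partial_tZ_k+((-1)^k+Z_k)\partial_xZ_k+\beta_k(t)Z_k=0$ for $k=1,2$. Here $\beta_1,\beta_2\ge0$ are smooth, $1$-periodic and nonzero, with disjoint supports. At each time, the ranges of all the $B_j$ lie in one coordinate axis. On the other hand, \eqref{hautus} is impossible, and Theorem \ref{thm2} applies. \qed

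\section{Application to the compressible Euler system with variable friction}\label{sec:euler}

Consider \eqref{euler} near $(\bar\rho,0)$, with $\mathsf p$ smooth and $\bar c^{\,2}=\mathsf p'(\bar\rho)>0$. Let $a(t,x)$ be a symmetric nonnegative $d\times d$ matrix with $|\partial_{t,x}^\alpha a|\le C_\alpha b^{-1-|\alpha|}$.

\begin{thm}\label{thm5}
Suppose that there are $\theta,C>0$ such that, for all $x\in\R^d$, $\omega\in\SSS^{d-1}$ and $0\le t_0<t_1$, the quantities
\[
\frac12\int_{t_0}^{t_1}\big\la a(t,x+\bar ct\omega)\omega,\omega\big\ra\,dt
\qquad\text{and, if $d\ge2$,}\qquad
\int_{t_0}^{t_1}\min_{e\perp\omega,\ |e|=1}\big\la a(t,x)e,e\big\ra\,dt
\]
are at least $\log(b(t_1)/b(t_0))+\theta\mu(t_0,t_1)-C$. Then, for every $s>s_c$, data with $\|(\rho_0-\bar\rho,u_0)\|_{H^s}$ small give a unique global solution with $(\rho-\bar\rho,u)\in C([0,\infty);H^s)$, and
\[
\|\nabla(\rho,u)(t)\|_{L^\infty}\le\frac C{b(t)}\|(\rho_0-\bar\rho,u_0)\|_{H^s}.
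\]
\end{thm}

\begin{proof}
Let $c=\sqrt{\mathsf p'(\rho)}$, $r=\int_{\bar\rho}^\rho c(\rho')\,d\rho'/\rho'$ and $Z=(r,u)$. The system becomes
\[
\partial_tr+u\cdot\nabla r+c\dv u=0,\qquad\partial_tu+u\cdot\nabla u+c\nabla r+au=0.
\]
It satisfies (H), with $B=\operatorname{diag}(0,a)$. The mechanical energy relative to $(\bar\rho,0)$ gives (E).

The eigenvalues $\pm\bar c|\xi|$ and, for $d\ge2$, $0$ are separated, and $\xi$ is constant along rays. The $0$-rays are the sound rays, with $v=\pm(1,\pm\omega)/\sqrt2$, and the lines $x=\mathrm{const}$, with $v=(0,e)$ and $e\perp\omega$. By Lemma \ref{lem:sep}, the hypothesis implies (SK)$_{s_c}$. We apply Theorem \ref{thm2} with an exponent slightly above $s_c$, and then persistence of regularity.
\end{proof}

\begin{rem}
Theorem \ref{thm5} covers the following frictions. In each case the flow may have vorticity, and the data need not have compact support.
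\begin{itemize}
\item \emph{Thin moving layers.} Let $a=a_0(x_1-Vt)I$, with $a_0\ge0$ smooth, periodic and nonzero, and $|V|>\bar c$. Take $b\equiv1$. The damped layers may be arbitrarily thin.
\item \emph{One rotating direction.} Let $d=2$, $b\equiv1$ and $a=e(t)e(t)^\top$, with $e(t)=(\cos t,\sin t)$. The classical (SK) condition fails at every time.
\item \emph{Intermittent critical friction.} Let $b=1+t$ and $a=(1+t)^{-1}a_0(\log(1+t))I$, with $a_0\ge0$ smooth and periodic, of mean larger than $2$. The friction may vanish on time intervals of length comparable to $t$. For constant $a_0$ and $d=1$, the value $2$ is the known threshold \cite{Pan1,Pan2}.
\end{itemize}
\end{rem}

\appendix
\section{Technical tools}

We write $S^r$ for H\"ormander's class $S^r_{1,0}$, with estimates that are uniform in the base variable. In (T1) and (T2), the constants depend on finitely many seminorms of the symbol.

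\begin{itemize}
\item[(T1)] \emph{Sharp G\aa rding inequality for systems} \cite[Section 18.1]{Hor}. If $c\in S^0$ is Hermitian and nonnegative for $|\zeta|\ge1$, then $\Rea(\Op(c)z,z)\ge-C\|z\|^2_{H^{-1/2}}\ge-C\|z\|_{L^2}\|z\|_{H^{-1}}$.

\item[(T2)] \emph{Coifman--Meyer theorem} \cite{CM}, \cite[Section 3.6]{Taylor}. If $\mathcal T\in\Op S^1$ is scalar, then $\|[\mathcal T,a]\|_{L^2\to L^2}\le C\|a\|_{W^{1,\infty}}$.

\item[(T3)] \emph{Friedrichs' lemma} \cite{BS}. If $J_h$ is a standard mollifier, $a\in W^{1,\infty}$ and $z\in L^2$, then $[J_h,a\partial_k]z\to0$ in $L^2$ as $h\to0$.

\item[(T4)] \emph{Kato--Ponce and Moser estimates} \cite{KP,Taylor}. For $s>0$,
\begin{align*}
\|[\la D\ra^s,a]f\|_{L^2}&\le C\big(\|\nabla a\|_{L^\infty}\|f\|_{H^{s-1}}+\|a\|_{H^s}\|f\|_{L^\infty}\big),\\
\|af\|_{H^s}&\le C\big(\|a\|_{L^\infty}\|f\|_{H^s}+\|a\|_{H^s}\|f\|_{L^\infty}\big).
\end{align*}
If $F(x,Z)$ has bounded derivatives of all orders and $F(x,0)=0$, then $\|F(\cdot,Z)\|_{H^s}\le C\|Z\|_{H^s}$, with $C$ depending on $\|Z\|_{L^\infty}$.

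\item[(T5)] \emph{Local theory} \cite{Kato,BS,Taylor}. For $s>s_c$, data in $H^s$ with values in a compact subset of the ball in (H) give a unique maximal solution, continuous in $H^s$. It continues, and keeps any higher Sobolev regularity of its data, as long as its values stay in such a compact set and $\|\nabla Z\|_{L^\infty}$ stays bounded.
\end{itemize}

\end{document}
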